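\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[mathscr]{eucal}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cart}{\mathbin{\square}}

\begin{document}

\title{Hamiltonian Cycles on Wythoffian Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a finite reflection group and let $\mathscr{P}_\lambda$ be the
convex hull of an orbit $W\cdot\lambda$. Conway, Sloane and Wilks proved that
the graph of $\mathscr{P}_\lambda$ is Hamiltonian when the orbit is free. We
allow $\lambda$ to have any stabilizer. Our main result is that the graph is
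Hamiltonian in every dimension $d\geq 2$, unless possibly
$\mathscr{P}_\lambda$ belongs to one of the six exceptional irreducible groups
or is a prism over such a polytope. This covers all weight polytopes of
classical type and all Wythoffian polytopes of dimension at least ten. It
proves, for the graphs of Wythoffian polytopes, Thomassen's conjecture that
only finitely many connected vertex-transitive graphs fail to be Hamiltonian.
\end{abstract}

\vspace{10pt}

\section*{Introduction}

If $(W,S)$ is a finite Coxeter group, acting by reflections on a Euclidean
space $V$, then each $\lambda\in V$ determines a {\bf Wythoffian polytope}
\[
\mathscr{P}_\lambda=Conv(W\cdot\lambda).
\]
Regular polytopes, permutohedra, hypersimplices and the weight polytopes of
irreducible representations all arise in this way. The graph
$\Gamma(\lambda)$ of $\mathscr{P}_\lambda$ is connected, and $W$ is
transitive on its vertices.

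Lov\'asz \cite{L} asked whether every finite, connected, vertex-transitive
graph has a Hamiltonian path. Thomassen conjectured that all but finitely many
have a Hamiltonian cycle. See \cite{Be}. Both problems are open. The graphs
$\Gamma(\lambda)$ are a natural class on which to test them, since they are
usually very sparse and need not be Cayley graphs.

Two ends of this class are well understood. If $\lambda$ lies on no mirror
then $\Gamma(\lambda)$ is the Cayley graph of $(W,S)$, and Conway, Sloane and
Wilks \cite{CSW} find a Hamiltonian cycle by joining smaller cycles across
squares. For the hypersimplex and the half-cube, where the stabilizer is a
maximal parabolic subgroup, one has the theorem of Naddef and Pulleyblank
\cite{NP} on $0/1$-polytopes. The result of \cite{CSW} has recently been
extended to the restrictions of reflection arrangements \cite{KSSW}, and there
is a companion result for supersolvable arrangements \cite{BCMMM,KSSW}. These
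extensions concern zonotopes, whose graphs are bipartite. Most of the graphs
$\Gamma(\lambda)$ contain triangles.

In this paper we treat orbits with arbitrary stabilizer. To state the outcome
we need one term.

\begin{definition}\label{exceptional.def}
A graph is {\em exceptional} if it is isomorphic to $\Gamma(\lambda)$, where
$W$ is of type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$ and
$\lambda\neq 0$.
\end{definition}

There are finitely many exceptional graphs. We prove that if
$\dim\mathscr{P}_\lambda\geq 2$, and $\Gamma(\lambda)$ is neither an
exceptional graph nor the prism over one, then $\Gamma(\lambda)$ has a
Hamiltonian cycle through any given edge. See Theorem~\ref{main.thm} and
Corollary~\ref{finite.cor}. Thus Thomassen's conjecture holds for the graphs
of Wythoffian polytopes. We do not decide the finitely many remaining cases,
so for these our results leave the question of Lov\'asz unanswered.

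The method of \cite{CSW} divides the polytope into faces, and it relies on
the fact that any Hamiltonian cycle of one face has an edge opposite each
neighbouring face. When $\lambda$ has a stabilizer this is no longer
automatic, and neighbouring faces need not be joined by a square at all. We
meet the first difficulty by constructing cycles that have spare edges in
prescribed faces. For the second we use Euler tours, together with a theorem
of M\"utze and Su on two consecutive levels of the cube.

\section{Wythoffian Graphs}\label{one.sec}

All graphs are finite and simple. A set of vertices is identified with the
subgraph that it induces. A graph is {\bf Hamilton-connected} if any two
distinct vertices are the ends of a Hamiltonian path. We write $G\cart G'$
for the Cartesian product, so that $G\cart K_2$ is the {\bf prism} over $G$,
and we put $[n]=\{1,\ldots,n\}$.

We may assume that $\lambda$ lies in the closed fundamental chamber. Its
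stabilizer is then $W_J$, where $J=\{s\in S\;|\;s\lambda=\lambda\}$. The
following description goes back to Wythoff's construction \cite{Cox}. For
Weyl groups it is given, in terms of the descent system $(W^J,S^J)$, in
Section 2 of \cite{R}.

\begin{proposition}\label{edges.prop}
The edges of $\Gamma(\lambda)$ are the pairs $\{w\lambda,ws\lambda\}$ with
$w\in W$ and $s\in S\setminus J$. In particular, up to isomorphism,
$\Gamma(\lambda)$ depends only on $(W,S)$ and $J$.
\end{proposition}

We say that the edge $\{w\lambda,ws\lambda\}$ has {\bf type} $s$. The group
$W$ is transitive on the edges of each type.

\begin{lemma}\label{translate.lem}
Let $H$ be a Hamiltonian cycle of $\Gamma(\lambda)$. Then each edge of
$\Gamma(\lambda)$ lies on $wH$ for some $w\in W$.
\end{lemma}
\begin{proof}
Let $s\in S\setminus J$. The map $w\lambda\mapsto wW_{S\setminus\{s\}}$ is
well defined and not constant. It takes the same value at the two ends of any
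edge of type $t\neq s$. Hence $H$ has an edge of type $s$, and the translates
of this edge are all the edges of type $s$.
\end{proof}

We now record the results from graph theory that we use. The {\bf Johnson
graph} $J(n,m)$ has as vertices the $m$-subsets of $[n]$, two of them being
adjacent if they have $m-1$ elements in common. Let $L(n,m)$ be the bipartite
graph of inclusions between the $m$-subsets and the $(m+1)$-subsets of $[n]$.

\begin{theorem}\label{quoted.thm}
\mbox{}
\begin{enumerate}
\item {\rm (\cite{NP}; see also \cite{A})} If $1\leq m\leq n-1$ then $J(n,m)$
      is Hamilton-connected. In particular it is Hamiltonian if $n\geq 3$.
\item {\rm (\cite{MS}; see also \cite{GM})} If $1\leq m\leq n-2$ then
      $L(n,m)$ has a cycle that contains all of the $m$-subsets or all of the
      $(m+1)$-subsets.
\item {\rm (\cite{K})} Let $G$ be a connected graph in which all degrees are
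      even. Suppose that the edges at each vertex $v$ are partitioned into
      classes of size at most $\deg(v)/2$. Then $G$ has an Euler tour that
      never enters and leaves a vertex by edges of the same class.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{transitive.lem}
Let $G$ be a connected, vertex-transitive graph of degree $k\geq 2$. Then $G$
has a spanning subgraph that is a disjoint union of cycles, and $G$ has a
spanning tree with all degrees at most three.
\end{lemma}
\begin{proof}
If $k$ is even, the first assertion is Petersen's $2$-factor theorem. If $k$
is odd then $G$ has even order, so it has a perfect matching by Section 3.5
of \cite{GR}. Delete the matching and apply Petersen's theorem.

By Section 3.3 of \cite{GR}, $G$ is $k$-edge-connected. So a nonempty, proper
set $X$ of vertices spans at most $k(|X|-1)/2$ edges. If $G$ has $N$
vertices, it follows that the constant weight $2(N-1)/(kN)$ on the edges is a
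point of the spanning tree polytope. The total weight at each vertex is less
than two. Singh and Lau \cite{SL} prove that if this polytope has a point
with total weight at most an integer $b$ at each vertex, then there is a
spanning tree with all degrees at most $b+1$. Take $b=2$.
\end{proof}

\section{Joining Cycles}\label{two.sec}

Let $uv$ and $u'v'$ be edges of two disjoint cycles, and suppose that $uu'$
and $vv'$ are also edges of the graph. Replacing the first two edges by the
last two yields a single cycle on the same vertices. We say that the cycles
have been {\bf joined} across a square. More generally, suppose that some
disjoint cycles are connected by such squares in the pattern of a tree, and
that no edge of a cycle belongs to two of the squares. Then all the
replacements can be made, one after another, and the result is a single
cycle. This is the operation used in \cite{CSW}.

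\begin{definition}\label{chain.def}
A {\em chain} in a graph $\Gamma$ consists of a partition $F_1,\ldots,F_N$ of
the vertices and, for each $i<N$, a nonempty subset $C_i\subseteq F_i$ and an
automorphism $\varphi_i$ of $\Gamma$ such that
\begin{enumerate}
\item $C'_{i+1}=\varphi_i(C_i)$ is contained in $F_{i+1}$, and
\item each $v\in C_i$ is adjacent to $\varphi_i(v)$.
\end{enumerate}
Here $C'_1=\emptyset$. In a {\em closed chain} we require instead that
$N\geq 3$ and that these data be given for all $i$ modulo $N$. We call $C'_i$
the {\em entrance} and $C_i$ the {\em exit} of $F_i$.
\end{definition}

\begin{lemma}\label{splice.lem}
Suppose that $\Gamma$ has a chain, and that for each $i$ we are given a
nonempty family $\mathscr{H}_i$ of Hamiltonian cycles of $F_i$ whose union
contains every edge of $F_i$. Assume that, for each $i<N$, one of the
following holds.
\begin{enumerate}
\item Each member of $\mathscr{H}_i$ has at least two edges in $C_i$.
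\item Each member of $\mathscr{H}_i$ has an edge in $C_i$, and
      $C_i\cap C'_i=\emptyset$.
\end{enumerate}
Then $\Gamma$ has a Hamiltonian cycle with at least $|F_i|-2$ edges in each
$F_i$.
\end{lemma}
\begin{proof}
Choose $H_1\in\mathscr{H}_1$ and an edge $h_1$ of $H_1$ in $C_1$. Suppose
that $h_{i-1}$ has been chosen. Then $\varphi_{i-1}(h_{i-1})$ is an edge in
$C'_i$, and it lies on some $H_i\in\mathscr{H}_i$. If $i<N$, either
hypothesis provides a different edge $h_i$ of $H_i$ in $C_i$. Now join $H_i$
to $H_{i+1}$ across the square containing $h_i$ and $\varphi_i(h_i)$, for
every $i<N$. Each $H_i$ loses at most two edges.
\end{proof}

The next lemma applies even when the exits contain no edges.

\begin{lemma}\label{thread.lem}
Suppose that $\Gamma$ has a closed chain in which each $F_i$ is
Hamilton-connected and all the exits have the same size $c$. Assume that one
of the following holds.
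\begin{enumerate}
\item $C_i\neq C'_i$ for all $i$.
\item $c\geq 2$, and $C_i\neq C'_i$ for some $i$.
\end{enumerate}
Then $\Gamma$ has a Hamiltonian cycle with $|F_i|-1$ edges in each $F_i$.
\end{lemma}
\begin{proof}
It suffices to find $y_i\in C_i$ with $y_i\neq\varphi_{i-1}(y_{i-1})$ for
all $i$, since we can then run through $F_i$ from $\varphi_{i-1}(y_{i-1})$ to
$y_i$ and pass on to $F_{i+1}$. If $c=1$ this is the first hypothesis. If
$c\geq 2$ we may assume that $C_1\neq C'_1$. These sets have the same size,
so there exists $y_1\in C_1\setminus C'_1$. Choose $y_2,\ldots,y_N$ in turn,
avoiding one vertex each time. Finally $\varphi_N(y_N)\in C'_1$, and so it
differs from $y_1$.
\end{proof}

Reducible groups lead to Cartesian products. The following result does not
require either factor to be Hamiltonian. The first step of its proof is the
construction of Batagelj and Pisanski \cite{BP} for the product of a tree and
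a cycle.

\begin{proposition}\label{product.prop}
Let $G$ and $G'$ be connected, vertex-transitive graphs, each of degree at
least two. Then $G\cart G'$ is Hamiltonian.
\end{proposition}
\begin{proof}
Let $G$ and $G'$ have $N$ and $N'$ vertices. We may assume that $N\geq N'$.
By Lemma~\ref{transitive.lem} the vertices of $G'$ are covered by disjoint
cycles $R_1,\ldots,R_h$, where $h\leq N'/3$, and $G$ has a spanning tree $T$
with degrees at most three. Choose a set $\mathscr{F}$ of $h-1$ edges of $G'$
that connects the cycles $R_j$ in the pattern of a tree. The edges of $T$ can
be properly coloured with three colours, so $T$ has a matching $M$ with at
least $(N-1)/3\geq h-1$ edges. Fix an injection $\theta:\mathscr{F}\to M$.

Fix $j$. We claim that there is a proper colouring $\gamma$ of the edges of
$T$, using the edges of $R_j$ as colours, with the following property: if
$f\in\mathscr{F}$ has an end $v$ on $R_j$, then $\gamma(\theta(f))$ is one of
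the two edges of $R_j$ at $v$. To see this, work outward from a root of $T$.
On arriving at a vertex we find at most three edges, of which at most one is
already coloured and at most one belongs to $M$. If there is an uncoloured
edge of $M$ we colour it first. It has at least two permitted colours, so
this is possible. The other uncoloured edges are unrestricted, and there are
at least three colours. This proves the claim.

Join the cycles $\{u\}\times R_j$, for $u$ a vertex of $G$, across the
squares $t\times\gamma(t)$, for $t$ an edge of $T$. Since $\gamma$ is proper
we obtain a single cycle $H_j$. It contains the edge $\theta(f)\times\{v\}$
whenever $f\in\mathscr{F}$ has an end $v$ on $R_j$. Since $\theta$ is
injective we can now join $H_1,\ldots,H_h$ across the squares
$\theta(f)\times f$, for $f\in\mathscr{F}$.
\end{proof}

\section{Rearrangements of a Multiset}\label{three.sec}

Let $W=S_n$ act on $\mathbb{R}^n$. Suppose that the entries of $\lambda$ take
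the values $a_1>\cdots>a_k$, with multiplicities $m_1,\ldots,m_k\geq 1$. By
Proposition~\ref{edges.prop}, the vertices of $\Gamma(\lambda)$ are the
rearrangements of $\lambda$, and an edge interchanges an entry $a_i$ with an
entry $a_{i+1}$, wherever these may stand. We denote this graph by
\[
A(m)=A(m_1,\ldots,m_k).
\]
Reversing the sequence $m$ gives an isomorphic graph, and $A(m_1,m_2)$ is the
Johnson graph $J(n,m_2)$.

For a vertex $x$ let $Z(x)=\{p\in[n]\;|\;x_p=a_k\}$. For an $m_k$-subset $Z$
of $[n]$ and for $p\in[n]$, define the {\bf fibre} $F_Z$ and the {\bf side}
$X_p$ by
\[
F_Z=\{x\;|\;Z(x)=Z\},\qquad X_p=\{x\;|\;p\in Z(x)\}.
\]
Each side is a nonempty union of fibres, and all sides have the same size.
If $k\geq 2$ then different positions give different sides.

Let $k\geq 2$. Deleting the positions in $Z$ identifies $F_Z$ with
$A(m_1,\ldots,m_{k-1})$. Suppose that $Z'=(Z\setminus\{q\})\cup\{p\}$ is
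adjacent to $Z$ in $J(n,m_k)$. The side of $F_Z$ at $p$ consists of those
$x\in F_Z$ with $x_p=a_{k-1}$. The transposition $(p\,q)$ carries it onto the
side of $F_{Z'}$ at $q$, and moves each of its vertices along an edge. Thus a
Hamiltonian path (cycle) $Z_1,\ldots,Z_N$ of $J(n,m_k)$ gives a chain (closed
chain) of fibres. The entrance of $F_{Z_i}$ is its side at
$Z_{i-1}\setminus Z_i$, and the exit is its side at $Z_{i+1}\setminus Z_i$.

\begin{definition}\label{ample.def}
A Hamiltonian cycle of $A(m)$ is {\em ample} if it has at least two edges in
every side.
\end{definition}

Translates of an ample cycle are ample, and by Lemma~\ref{translate.lem} they
cover all the edges. So they form a family of the kind required in
Lemma~\ref{splice.lem}.

\begin{lemma}\label{automatic.lem}
Suppose that $k\geq 3$, $n\geq 4$ and $m_{k-1}=1$. Then every Hamiltonian
cycle of $A(m)$ is ample.
\end{lemma}
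\begin{proof}
A vertex of $X_p$ has exactly one neighbour outside $X_p$, obtained by
interchanging $x_p$ with the only entry $a_{k-1}$. Hence a Hamiltonian cycle
has at least $|X_p|/2$ edges in $X_p$. But $X_p$ consists of the
rearrangements of $n-1$ entries that are not all equal, so that
$|X_p|\geq n-1\geq 3$.
\end{proof}

The graph $A(1,1,1)$ is a hexagon. Its sides are three disjoint edges, so
here one must use condition {\em 2} of Lemma~\ref{splice.lem}.

We next consider $A(m_1,1,m_3)$, where adjacent fibres are connected by a
single edge. The construction is that of Harary and Nash-Williams \cite{HN}
for line graphs. The additional information about trees is needed for type
$D$.

\begin{proposition}\label{line.prop}
The graph $A(m_1,1,m_3)$ has a Hamiltonian cycle $H$. If $m_3\geq 2$ then $H$
can be chosen so that the following holds. There is a tree $T$ with vertex
set $[n]$, and an injection $t\mapsto h_t$ from the edges of $T$ to the edges
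of $H$, such that $t\subseteq Z(x)$ for both ends $x$ of $h_t$.
\end{proposition}
\begin{proof}
A vertex $x$ is determined by the pair $Z(x)\subset Y(x)$, where $Y(x)$ is
the set of positions of the entries $a_2$ and $a_3$. Two distinct vertices
are adjacent if and only if they have the same $Z$ or the same $Y$. So
$A(m_1,1,m_3)$ is the line graph of $L(n,m_3)$. Let
\[
Z_0,Y_0,Z_1,Y_1,\ldots,Y_{l-1},Z_l=Z_0
\]
be a cycle as in part {\em 2} of Theorem~\ref{quoted.thm}. Each edge of
$L(n,m_3)$ that is not on this cycle has an end on it. Assign the edge to one
such end. Now go around the cycle, listing its edges in order and inserting
at each vertex the edges assigned to it. This is a Hamiltonian cycle $H$ of
the line graph. For $1\leq i\leq l$ it has an edge $g_i$ in $F_{Z_i}$, and
the edges $g_i$ are distinct.

Assume that $m_3\geq 2$. Each $p\in[n]$ lies in some of the $Z_i$ but not in
all. This is clear if all the $m_3$-subsets occur. Otherwise all the
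$(m_3+1)$-subsets occur, and it follows since $Y_i=Z_i\cup Z_{i+1}$ and
$m_3+1<n$. Hence there is an index $i$, $1\leq i\leq l$, with
$Z_i\setminus Z_{i-1}=\{p\}$. Let $i(p)$ be the least such index if
$p\notin Z_0$, and the greatest if $p\in Z_0$. Evidently $p\mapsto i(p)$ is
injective.

Let $p_0$ be the element of $Z_0$ for which $i(p_0)$ is least. Then
$p_0\in Z_i$ for $i(p_0)\leq i\leq l$. Connect each other element $p$ of
$Z_0$ to $p_0$. Connect each $p\notin Z_0$ to some $q\neq p$ in $Z_{i(p)}$.
This $q$ lies in $Z_{i(p)-1}$, so that $q\in Z_0$ or $i(q)<i(p)$. We have
therefore constructed a tree $T$ on $[n]$. The edge $t$ introduced for
$p\neq p_0$ is a subset of $Z_{i(p)}$, and we let $h_t=g_{i(p)}$.
\end{proof}

We say that $m$ is {\bf special} if it has the form $(m_1,1,m_3)$ or
$(1,1,1,m_4)$.

\begin{theorem}\label{typeA.thm}
Let $k\geq 3$.
\begin{enumerate}
\item $A(m)$ has a Hamiltonian cycle, and it has an ample one if $n\geq 4$.
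\item If $m$ is not special then $A(m)$ has a Hamiltonian cycle with at least
      two edges in every fibre.
\end{enumerate}
\end{theorem}
\begin{proof}
A cycle as in {\em 2} is ample. For special $m$ it suffices, by
Lemma~\ref{automatic.lem}, to find any Hamiltonian cycle. We use induction on
$k$.\\
{\bf Case 1:} $k=3$ and $m_2=1$.\\
This is Proposition~\ref{line.prop}.\\
{\bf Case 2:} $k=3$ and $m_2\geq 2$.\\
The fibres are Johnson graphs with at least three vertices, and their sides
have $\binom{m_1+m_2-1}{m_1}\geq 2$ vertices. Take the closed chain given by
a Hamiltonian cycle $Z_1,\ldots,Z_N$ of $J(n,m_3)$. If every entrance were
equal to the corresponding exit, we would have
$Z_{i-1}\cup Z_i=Z_i\cup Z_{i+1}$ for all $i$. Then all the $Z_i$ would lie
in one set of size $m_3+1<n$, which is absurd. So condition {\em 2} of
Lemma~\ref{thread.lem} holds, and that lemma gives the required cycle.\\
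{\bf Case 3:} $k\geq 4$ and $m$ is not special.\\
Here $m_1+\cdots+m_{k-1}\geq 4$, so by induction the fibres have ample
cycles. Apply Lemma~\ref{splice.lem} to the chain given by a Hamiltonian path
of $J(n,m_k)$, with $\mathscr{H}_i$ the family of ample cycles of $F_{Z_i}$.
Each fibre has at least four vertices, so it keeps at least two edges.\\
{\bf Case 4:} $m=(1,1,1,m_4)$.\\
If $m_4\geq 2$ then Case 3 applies to the isomorphic graph $A(m_4,1,1,1)$. If
$m_4=1$, take the chain given by the path $\{1\},\{2\},\{3\},\{4\}$. The
fibres are hexagons, and no entrance meets the exit of the same fibre. So
condition {\em 2} of Lemma~\ref{splice.lem} holds.
\end{proof}

\begin{example}\label{trunc.ex}
The graph $A(2,1,1)$ belongs to the truncated tetrahedron. Write $a>b>c$ for
the three values. The cycle $1,12,2,23,3,34,4,14$ of $L(4,1)$ contains all
the $1$-subsets, and Proposition~\ref{line.prop} converts it into the
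Hamiltonian cycle
\[
\begin{array}{llllll}
caab,&caba,&cbaa,&bcaa,&acab,&acba,\\
abca,&baca,&aacb,&aabc,&abac,&baac.
\end{array}
\]
\end{example}

\section{Signed Rearrangements}\label{four.sec}

Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb{R}^n$. A {\bf signed
$r$-set} is a set of $r$ vectors $\pm e_p$ with distinct indices $p$. These
indices form its {\bf support}. The following lemma plays the part that the
Johnson graph played in Section~\ref{three.sec}.

\begin{lemma}\label{listing.lem}
Let $2\leq r\leq n$. The signed $r$-sets can be arranged in a cyclic sequence
$\sigma_1,\ldots,\sigma_N$, each occurring once, so that for all $i$ modulo
$N$
\begin{enumerate}
\item $|\sigma_i\cap\sigma_{i+1}|=r-1$,
\item $\sigma_i$ and $\sigma_{i+1}$ have different supports if $r<n$, and
\item $\sigma_i\setminus\sigma_{i-1}\neq\sigma_i\setminus\sigma_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
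If $r=n$, take any Hamiltonian cycle of the $n$-cube. So let $r<n$, and
choose a cycle of $L(n,r-1)$ as in part {\em 2} of Theorem~\ref{quoted.thm}.
We define a graph $\Lambda$ whose vertices are the $(r-1)$-subsets on this
cycle, and which has one edge for each $r$-subset $U$ of $[n]$. If $U$ is on
the cycle, its ends are its two neighbours there. If not, then every
$(r-1)$-subset is a vertex of $\Lambda$, and we let the ends of $U$ be any
two distinct $(r-1)$-subsets of $U$. The graph $\Lambda$ has a spanning
cycle. So it is connected, and all its degrees are at least two.

Let $\widetilde{\Lambda}$ be the graph whose vertices are the signed
$(r-1)$-sets with support a vertex of $\Lambda$, and whose edges are the
signed $r$-sets. An edge with support $U$ connects its restrictions to the
two ends of $U$. For each $\varepsilon\in\{\pm1\}^n$, the vertices and edges
whose signs agree with $\varepsilon$ form a copy $\Lambda_\varepsilon$ of
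$\Lambda$, and these copies cover $\widetilde{\Lambda}$. Given $p\in[n]$,
some $r$-subset omits $p$, and hence so does some vertex of $\Lambda$. Thus
$\Lambda_\varepsilon$ meets $\Lambda_{\varepsilon'}$ whenever $\varepsilon$
and $\varepsilon'$ differ in just one coordinate. It follows that
$\widetilde{\Lambda}$ is connected.

The edges at a vertex $\tau$ of $\widetilde{\Lambda}$ fall into pairs
$\tau\cup\{e_p\}$, $\tau\cup\{-e_p\}$, and there are at least two such pairs.
By part {\em 3} of Theorem~\ref{quoted.thm} there is an Euler tour
$\sigma_1,\ldots,\sigma_N$ that never passes through a vertex by the two
edges of a pair. This gives {\em 1} and {\em 2}. Finally
$\sigma_{i-1}\cap\sigma_i$ and $\sigma_i\cap\sigma_{i+1}$ are the two ends of
the edge $\sigma_i$, which gives {\em 3}.
\end{proof}

\begin{theorem}\label{typeB.thm}
Let $W$ be of type $B_n$, $n\geq 2$, and let $\lambda\neq 0$. Then
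$\Gamma(\lambda)$ is Hamiltonian.
\end{theorem}
\begin{proof}
The vertices are the signed rearrangements of $\lambda$. Let the nonzero
entries of $\lambda$ be $a_1>\cdots>a_k>0$, with multiplicities
$m_1,\ldots,m_k$, and let $r=m_1+\cdots+m_k$. By
Proposition~\ref{edges.prop} an edge does one of the following.
\begin{enumerate}
\item[(a)] It interchanges the absolute values $a_i$ and $a_{i+1}$ of two
      entries, leaving the signs in place.
\item[(b)] If $r=n$, it changes the sign of an entry $\pm a_k$.
\item[(c)] If $r<n$, it replaces an entry $\pm a_k$ by $0$, and an entry $0$
      by $a_k$ or $-a_k$.
\end{enumerate}
If $r=1$ then $e_1,\ldots,e_n,-e_1,\ldots,-e_n$, multiplied by $a_1$, is a
Hamiltonian cycle. Assume that $r\geq 2$, and take $\sigma_1,\ldots,\sigma_N$
from Lemma~\ref{listing.lem}. Let $F_i$ be the set of vertices that are
positive combinations of the elements of $\sigma_i$. Then $F_i\cong A(m)$.

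Let $C_i$ be the side of $F_i$ at the position of
$\sigma_i\setminus\sigma_{i+1}$. Let $\varphi_i\in W$ be the reflection that
interchanges the vector in $\sigma_i\setminus\sigma_{i+1}$ with the vector in
$\sigma_{i+1}\setminus\sigma_i$. By parts {\em 1} and {\em 2} of the lemma,
$\varphi_i$ moves each vertex of $C_i$ along an edge of kind (b) or (c). So
we have a closed chain. The entrance of $F_i$ is its side at the position of
$\sigma_i\setminus\sigma_{i-1}$. By part {\em 3} of the lemma, this position
differs from that of the exit.

If $k=1$ then each $F_i$ is a single vertex, and the chain is itself a
Hamiltonian cycle. If $k=2$ then each $F_i$ is a Johnson graph, and condition
{\em 1} of Lemma~\ref{thread.lem} holds. If $k\geq 3$ we discard $C_N$ and
apply Lemma~\ref{splice.lem}. For $r\geq 4$ its first condition is supplied
by the ample cycles of Theorem~\ref{typeA.thm}. For $r=3$ each $F_i$ is a
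hexagon, and its second condition holds.
\end{proof}

\begin{theorem}\label{typeD.thm}
Let $W$ be of type $D_n$, $n\geq 4$, and let $\lambda\neq 0$. Then
$\Gamma(\lambda)$ is Hamiltonian.
\end{theorem}
\begin{proof}
Here $\lambda_1\geq\cdots\geq\lambda_{n-1}\geq|\lambda_n|$. If
$\lambda_{n-1}>|\lambda_n|$ we can replace $\lambda_n$ by $0$ without
changing $J$. If $\lambda_n=0$ then the orbit of $\lambda$ is also an orbit
of type $B_n$, and Theorem~\ref{typeB.thm} applies. So, after changing the
sign of the last coordinate if necessary, we may assume that the entries of
$\lambda$ are $a_1>\cdots>a_k>0$, with multiplicities $m_1,\ldots,m_k$, and
that $m_k\geq 2$.

Let $E\subseteq\mathbb{F}_2^n$ be the subspace of vectors of even weight. We
identify subsets of $[n]$ with vectors of $\mathbb{F}_2^n$. Recording
absolute values and signs, we write a vertex of $\Gamma(\lambda)$ as a pair
$(x,\varepsilon)$ with $x\in A(m)$ and $\varepsilon\in E$. By
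Proposition~\ref{edges.prop} the neighbours of $(x,\varepsilon)$ are
\begin{enumerate}
\item[(a)] the pairs $(x',\varepsilon)$ with $x'$ adjacent to $x$ in $A(m)$,
      and
\item[(b)] the pairs $(x,\varepsilon+t)$ with $t$ a $2$-subset of $Z(x)$.
\end{enumerate}

Let $T$ be a tree with vertex set $[n]$. Its edges form a basis of $E$. So a
Hamiltonian cycle of the $(n-1)$-cube gives a cyclic listing
$\varepsilon_1,\ldots,\varepsilon_N$ of $E$ in which each
$t_i=\varepsilon_i+\varepsilon_{i+1}$ is an edge of $T$, and
$t_i\neq t_{i-1}$. Let
\[
F_i=A(m)\times\{\varepsilon_i\},\qquad
C_i=\{(x,\varepsilon_i)\;|\;t_i\subseteq Z(x)\},
\]
and let $\varphi_i$ change the signs at the two positions in $t_i$. This is a
closed chain, with $C'_i=\{(x,\varepsilon_i)\;|\;t_{i-1}\subseteq Z(x)\}$.\\
{\bf Case 1:} $k\leq 2$.\\
If $k=1$ the chain is a Hamiltonian cycle. Let $k=2$. Since $2\leq m_2<n$,
there is an $m_2$-subset that contains $t_i$ but not $t_{i-1}$. Hence
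$C_i\neq C'_i$ for all $i$, and Lemma~\ref{thread.lem} applies.\\
{\bf Case 2:} $k\geq 3$ and $m$ is not special.\\
Each exit is a nonempty union of fibres of $A(m)$. Apply
Lemma~\ref{splice.lem}, using the $S_n$-translates of the cycle in part
{\em 2} of Theorem~\ref{typeA.thm}.\\
{\bf Case 3:} $m=(m_1,1,m_3)$.\\
Take $H$, $T$ and the edges $h_t$ from Proposition~\ref{line.prop}, and use
this tree $T$ to list $E$. For $i<N$, join $H\times\{\varepsilon_i\}$ to
$H\times\{\varepsilon_{i+1}\}$ across the square
$h_{t_i}\times\{\varepsilon_i,\varepsilon_{i+1}\}$. Since
$h_{t_i}\neq h_{t_{i-1}}$, no edge belongs to two of these squares.\\
{\bf Case 4:} $m=(1,1,1,m_4)$.\\
Here we use a different chain. Let $u_1,\ldots,u_{2n}$ be the sequence
$e_1,\ldots,e_n$, $-e_1,\ldots,-e_n$, and put
\[
F_i=\{v\in W\cdot\lambda\;|\;\langle v,u_i\rangle=a_1\},\qquad
C_i=\{v\in F_i\;|\;\langle v,u_{i+1}\rangle=a_2\}.
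\]
Let $\varphi_i\in W$ be the reflection that interchanges $u_i$ and $u_{i+1}$.
It moves each vertex of $C_i$ along an edge of kind (a). Deleting one
coordinate, and changing one sign if necessary, identifies $F_i$ with the
graph of type $D_{n-1}$ with multiplicities $(1,1,m_4)$. By Case 3 and
Lemma~\ref{translate.lem}, the Hamiltonian cycles of $F_i$ cover its edges.

A vertex of $C_i$ has exactly one neighbour in $F_i\setminus C_i$, obtained
by interchanging the absolute values $a_2$ and $a_3$. Also $|C_i|\geq 3$,
since $a_3$ can occupy any of $m_4+1$ positions. So every Hamiltonian cycle
of $F_i$ has at least two edges in $C_i$, and Lemma~\ref{splice.lem} applies.
\end{proof}

\section{The General Wythoffian Polytope}\label{five.sec}

We now assemble the results of Sections~\ref{two.sec}, \ref{three.sec} and
\ref{four.sec}.

\begin{theorem}\label{main.thm}
Let $W$ be any finite Coxeter group and suppose that
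$\dim\mathscr{P}_\lambda\geq 2$. Assume that $\Gamma(\lambda)$ is neither an
exceptional graph nor the prism over one. Then every edge of
$\Gamma(\lambda)$ lies on a Hamiltonian cycle.
\end{theorem}
\begin{proof}
By Lemma~\ref{translate.lem} it suffices to find one Hamiltonian cycle. We
may discard the irreducible factors of $W$ that fix $\lambda$. Then
$\mathscr{P}_\lambda$ is the product of the polytopes of the remaining
factors, and
\[
\Gamma(\lambda)=\Gamma_1\cart\cdots\cart\Gamma_l.
\]
Each $\Gamma_j$ is connected and vertex-transitive. It is $K_2$ if the factor
has rank one, and otherwise it has degree at least two.

Suppose that $\Gamma_j$ comes from a factor of rank at least two that is not
of one of the six types in Definition~\ref{exceptional.def}. Then $\Gamma_j$
is Hamiltonian. Indeed, for a dihedral group it is a polygon. For type $A$ we
use part {\em 1} of Theorem~\ref{quoted.thm} together with
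Theorem~\ref{typeA.thm}, and for types $B$ and $D$ we use
Theorems~\ref{typeB.thm} and \ref{typeD.thm}. This settles the case $l=1$.

Let $l\geq 2$. If every $\Gamma_j$ is $K_2$ then $\Gamma(\lambda)$ is the
graph of a cube, which is Hamiltonian. Otherwise we may assume that
$\Gamma_1$ has degree at least two. If $\Gamma_2\cart\cdots\cart\Gamma_l$
also has degree at least two, apply Proposition~\ref{product.prop}. In the
remaining case $\Gamma(\lambda)=\Gamma_1\cart K_2$, and $\Gamma_1$ is not
exceptional. So $\Gamma_1$ has a Hamiltonian cycle, and we join its two
copies across a square.
\end{proof}

\begin{corollary}\label{finite.cor}
\mbox{}
\begin{enumerate}
\item Every Wythoffian polytope of dimension at least ten has a Hamiltonian
      graph.
\item Up to isomorphism, all but finitely many graphs of Wythoffian polytopes
      are Hamiltonian.
\end{enumerate}
\end{corollary}
\begin{proof}
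The proof of Theorem~\ref{main.thm} omits only a point, a segment, the
polytopes of the six exceptional groups, and the prisms over these polytopes.
All of them have dimension at most nine. By Proposition~\ref{edges.prop} each
of the six groups yields at most $2^{|S|}$ graphs.
\end{proof}

\begin{remark}\label{remaining.rk}
The exceptional graphs with $J=\emptyset$ are Hamiltonian by \cite{CSW}, and
the prism over a Hamiltonian graph is Hamiltonian. So to remove the
assumption in Theorem~\ref{main.thm} it would suffice to treat the six
exceptional groups with $\emptyset\neq J\subsetneq S$. Our induction starts
from Hamiltonian paths in graphs for which $S\setminus J$ is a single node,
such as the Johnson graphs and the graphs of Lemma~\ref{listing.lem}. We have
no corresponding construction for the exceptional groups.
\end{remark}

\end{document}
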